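\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the least dimension of a universal connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

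\begin{document}

\begin{abstract}
  We prove that a generic smooth orthogonal or unitary connection in
  $n\geq 3$ variables is locally induced from a Grassmannian as soon
  as the equations expressing this are underdetermined. For analytic
  connections the determined case is included, which gives the exact
  least dimension. Globally, the least $N$ for which the Grassmannian
  of $r$-planes in $N$-space induces all metric connections of rank
  $r$ on $n$-manifolds is shown to be $rn/2+O(r+n)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A subbundle of a trivial Euclidean or Hermitian vector
bundle inherits a connection by orthogonal projection, just as a
submanifold of Euclidean space inherits a metric. By a theorem of
Narasimhan and Ramanan \cite{nr:universal}, every metric connection of
rank $r$ on an $n$-dimensional manifold arises in this way from a
trivial bundle whose rank $N$ depends only on $r$ and $n$. In other
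words, the canonical connection over the Grassmannian $\Gr_r(\K^N)$,
where $\K=\reals$ or $\complex$, is universal. One is then faced with
the question of how large $N$ has to be.

In local coordinates a connection consists of skew-hermitian
$r\times r$ matrices $A_1,\ldots,A_n$, and one looks for an
$N\times r$ matrix function $v$ with
\begin{align}\label{eq:main}
  v^*v=1,\qquad v^*\d_av=A_a\quad(a=1,\ldots,n).
\end{align}
The number of unknowns equals the number of equations when $N$ takes
the (integer or half-integer) value
\begin{align*}
  N_*=r+\frac{(n-1)(r-1)}{2}\quad\text{for }\K=\reals,\qquad
  N_*=r+\frac{(n-1)r}{2}\quad\text{for }\K=\complex,
\end{align*}
and a classical count shows that a generic connection cannot be
induced when $N<N_*$. We prove that for $n\geq 3$ this is the true
threshold: a generic smooth connection is locally induced whenever
$N>N_*$, and a generic analytic one whenever $N\geq N_*$, cp.\
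Theorem \ref{thm:smooth} and Theorem \ref{thm:analytic}. For example,
a generic smooth $U(3)$ gauge field in four dimensions comes locally
from $\Gr_3(\complex^8)$, but not from $\Gr_3(\complex^7)$. Moreover,
by Theorem \ref{thm:global}, every smooth metric connection on every
bundle is induced globally with
\begin{align*}
  N=r+(r+1)\Big\lceil\frac{n+1}{2}\Big\rceil+2n,
\end{align*}
so that the least dimension in the theorem of Narasimhan and Ramanan
is $rn/2+O(r+n)$. Two things are left undecided. When $N_*$ is an
integer we do not know whether the local answer for generic smooth
connections is $N_*$ or $N_*+1$, and we do not determine the lower
order terms in the global problem.

The question also occurs in gauge theory, where the potential may be
traded for the projector valued field $vv^*$ \cite{dg:projector}. The
original bound in \cite{nr:universal} is of order $n^2r^3$. Schlafly
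returned to the theorem in \cite{s:universal} and took up the local
problem in \cite{s:local}. For real bundles, Gromov
\cite[2.2.6]{g:pdr} obtained $N=r(n+2)+n$, which is asymptotically
twice the number above, and D'Ambra reached $r(n+3)/2$ for trivial
bundles over parallelizable manifolds (see \cite{d:connections}). We
are not aware of an earlier existence theorem for smooth connections
that reaches $N_*$ for general $r$ and $n$, nor of a bound with leading
term $rn/2$ for arbitrary bundles.

Several of our tools are well known. The analytic construction follows
the pattern of the theorem of Janet and Cartan \cite{j:plonger,c:plonger}.
Smooth solutions are obtained from Gromov's form of Nash's implicit
function theorem \cite{n:imbedding,g:pdr}, and global ones from
Gromov's $h$-principle; these methods, and the notion of regularity
used below, are applied to connections in \cite{d:connections}. Close
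to $N_*$ the linearization of (\ref{eq:main}) cannot in general be
solved algebraically. We then use Gromov's idea \cite[2.3.8]{g:pdr} of
inverting an underdetermined operator by a differential operator
through its adjoint, an idea carried out for induced metrics, in a
range of dimensions, by De Leo \cite{dl:invertibility}. Our main step is to
show that such an inverse exists throughout the underdetermined range.

Section \ref{sec:preliminaries} fixes the notation and states the
results quoted from \cite{g:pdr}. In Section \ref{sec:curvature} we
solve the algebraic equation that the curvature imposes on the first
derivatives of $v$, and Section \ref{sec:analytic} turns its solutions
into analytic solutions of (\ref{eq:main}). Section
\ref{sec:linearized} treats the linearized equations and smooth
connections, and Section \ref{sec:global} the global problem. We close,
in Section \ref{sec:surfaces}, with unitary connections on surfaces,
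for which the answer is different.

\section{Preliminaries}\label{sec:preliminaries}

\noindent Let $d=\dim_\reals\K\in\{1,2\}$ and $\eps=d-2$. Ranks of
matrices and dimensions of subspaces of $\K^r$ are taken over $\K$,
all other dimensions over $\reals$. The space $\g_r$ of skew-hermitian
$r\times r$ matrices over $\K$ has dimension
\begin{align*}
  \gamma_r=\frac{d}{2}\,r(r+\eps).
\end{align*}
We assume that $r+\eps\geq 1$, which only excludes real line bundles,
and we write $N=r+m$, so that
\begin{align}\label{eq:threshold}
  2(N-N_*)=2m-(n-1)(r+\eps).
\end{align}
Matrix spaces carry the scalar product
$\langle X,Y\rangle=\operatorname{Re}\tr X^*Y$, and for two matrices
of the same size with $r$ columns we set
\begin{align*}
  \{u,w\}=u^*w-w^*u\in\g_r.
\end{align*}

The Stiefel manifold $\St=\{v\in\K^{N\times r}:v^*v=1\}$ has dimension
$drm+\gamma_r$. Its tangent vectors at $v$ are $v\lambda+u$, where
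$\lambda\in\g_r$ and $u$ belongs to
\begin{align*}
  H_v=\{u\in\K^{N\times r}:v^*u=0\}\cong\K^{m\times r}.
\end{align*}
A \emph{frame} is a smooth map $v$ into $\St$, and the connection
induced by it is $\D(v)=v^*dv$. We say that a connection $A$, defined
near $0\in\reals^n$, is \emph{locally induced} in $\K^N$ if
$A=\D(v)$ near $0$ for some frame $v$. In that case
\begin{align}\label{eq:split}
  \d_av=vA_a+B_a,\qquad B_a=(1-vv^*)\d_av\in H_v,
\end{align}
and inserting this in $dA=dv^*\wedge dv$ one finds the curvature
\begin{align}\label{eq:curvature}
  F_{ab}\equiv\d_aA_b-\d_bA_a+[A_a,A_b]=\{B_a,B_b\}.
\end{align}
The linearization of $\D$ at $v$, in the direction $v\lambda+u$, is
\begin{align}\label{eq:linearization}
  \L_v(\lambda,u)_a=\nabla_a\lambda+\{u,B_a\},\qquad
  \nabla_a=\d_a+[A_a,\cdot\,].
\end{align}

\begin{definition}
  A statement holds for \emph{generic} elements of a real vector space
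  if it holds outside the zero set of a non-zero polynomial. It holds
  for \emph{generic connections} if, for some $k$, it holds for all
  connections whose $k$-jet at $0$ lies outside such a zero set.
\end{definition}

\noindent We shall use the basic facts on semialgebraic sets
\cite{bcr:real} without further comment. In particular, a
semialgebraic set with empty interior lies in the zero set of a
non-zero polynomial, so that a dense semialgebraic set contains all
generic elements. Let $\pi_k$ be the polynomial map taking the
$(k+1)$-jet of a frame at $0$ to the $k$-jet of the induced
connection. The classical lower bound reads as follows.

\begin{proposition}\label{prop:count}
  If $N<N_*$ then a generic connection is not locally induced in
  $\K^N$.
\end{proposition}

\begin{proof}
  By (\ref{eq:threshold}) the assumption means that
  $drm+\gamma_r<n\gamma_r$. For large $k$ one therefore has
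  \begin{align*}
    (drm+\gamma_r)\binom{k+1+n}{n}<n\gamma_r\binom{k+n}{n}.
  \end{align*}
  These are the dimensions of the source and the target of $\pi_k$, so
  its image has empty interior.
\end{proof}

\noindent Consider, more generally, a smooth first order operator $\D$
from the sections of a fibre bundle to those of a vector bundle. It is
\emph{infinitesimally invertible} over an open set $\U$ of $l$-jets if,
for sections $v$ with jets in $\U$, the linearization at $v$ has a
right inverse which is a differential operator of fixed order with
coefficients depending smoothly on the $l$-jet of $v$. Given a smooth
right hand side $A$, an \emph{infinitesimal solution of order}
$k\geq l$ at a point is the $(k+1)$-jet there of a section $v$ whose
$l$-jet lies in $\U$ and for which the $k$-jet of $\D(v)-A$ vanishes.

\begin{theorem}[Gromov]\label{thm:gromov}
  Let $\D$ be infinitesimally invertible over $\U$. There is a $k$
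  such that the following holds for every smooth $A$.
  \begin{enumerate}
  \item If there is an infinitesimal solution of order $k$ at a point,
    then $\D(v)=A$ has a smooth solution near that point.
  \item Let the base be $M\times\reals$ and the fibre bundle be pulled
    back from $M$. Assume that the local solutions with jets in $\U$
    are preserved under composition with diffeomorphisms commuting
    with the projection to $M$. If there is a continuous field of
    infinitesimal solutions of order $k$, then there is a smooth
    solution near $M\times\{0\}$.
  \end{enumerate}
\end{theorem}

\noindent Part (1), the microflexibility of the sheaf of solutions and
the local $h$-principle are proved in \cite[2.3.2]{g:pdr}. Part (2) is
their combination with the main flexibility theorem
\cite[2.2.3]{g:pdr}, which applies since the diffeomorphisms in
question move $M\times\{0\}$ sharply, and with the sheaf homomorphism
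theorem \cite[2.2.1]{g:pdr}.

\section{The curvature equation}\label{sec:curvature}

\noindent In this section we study (\ref{eq:curvature}) at one point,
as an equation for matrices $B_a\in\K^{m\times r}$. To a tuple
$B=(B_1,\ldots,B_k)$ we associate the real linear map
\begin{align*}
  \Phi_B:\g_r^k\to\K^{m\times r},\qquad
  \Phi_B(S)=\sum_{a=1}^kB_aS_a,
\end{align*}
and we note that
\begin{align}\label{eq:adjoint}
  \sum_{a=1}^k\big\langle S_a,\{u,B_a\}\big\rangle
  =-2\big\langle u,\Phi_B(S)\big\rangle.
\end{align}

\begin{definition}
  The tuple $B$ is \emph{regular} if $u\mapsto(\{u,B_a\})_{a\leq k}$
  maps $\K^{m\times r}$ onto $\g_r^k$ or, equivalently, if $\Phi_B$ is
  injective.
\end{definition}

\noindent Subtuples of regular tuples are regular, and if one
$k$-tuple is regular then so is a generic one. All genericity
statements about $\Phi_B$ will be derived from the next observation.

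\begin{lemma}\label{lem:incidence}
  Let $\beta(c,B)$ be a real bilinear map, and let $C$ be a
  semialgebraic set of non-zero vectors, invariant under positive
  scalings. If for every $c\in C$ the equation $\beta(c,B)=0$ imposes
  at least $\dim C$ independent conditions on $B$, then for generic
  $B$ it has no solution $c\in C$.
\end{lemma}

\begin{proof}
  The set of pairs $(c,B)$ with $c\in C$ and $\beta(c,B)=0$ has at
  most the dimension of the space of all $B$. The non-empty fibres of
  its projection to that space have dimension at least one, so the
  image has empty interior.
\end{proof}

\noindent The \emph{support} of $S\in\g_r^k$ is the sum of the images
of the matrices $S_a$, which is also the orthogonal complement of
their common kernel. The tuples with support of dimension $\rho$ form
a set of dimension at most
\begin{align}\label{eq:support}
  d\rho(r-\rho)+k\gamma_\rho.
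\end{align}
For such a tuple the $kr\times r$ matrix obtained by stacking the
$S_a$ has rank $\rho$, and hence $\Phi_B(S)=0$ imposes $dm\rho$
conditions on $B$.

\begin{proposition}\label{prop:maxrank}
  Let $k\geq 2$. For generic $B$, the map $\Phi_B$ is injective if
  $2m\geq k(r+\eps)$ and surjective if $2m\leq k(r+\eps)$.
\end{proposition}

\begin{proof}
  Assume that $2m\geq k(r+\eps)$. Since $k\geq 2$, the number
  (\ref{eq:support}) satisfies
  \begin{align*}
    d\rho\Big(r-\rho+\frac{k}{2}(\rho+\eps)\Big)
    \leq d\rho\,\frac{k}{2}(r+\eps)\leq dm\rho,
  \end{align*}
  and Lemma \ref{lem:incidence}, applied for $\rho=1,\ldots,r$, gives
  injectivity.

  Assume now that $2m\leq k(r+\eps)$. By (\ref{eq:adjoint}) we have to
  exclude matrices $u\neq 0$ with $\{u,B_a\}=0$ for all $a$. The
  matrices $u$ of rank $\rho$ form a set of dimension
  $d\rho(m+r-\rho)$. For such a $u$, the image of $w\mapsto\{u,w\}$
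  consists of all $T\in\g_r$ with $x^*Ty=0$ for $x,y\in\ker u$. The
  number of conditions on $B$ is therefore
  \begin{align*}
    k(\gamma_r-\gamma_{r-\rho})
    =d\rho\Big(\frac{k}{2}(r+\eps)+\frac{k}{2}(r-\rho)\Big)
    \geq d\rho(m+r-\rho),
  \end{align*}
  and Lemma \ref{lem:incidence} applies again.
\end{proof}

\noindent In particular, regular $(n-1)$-tuples exist when $n\geq 3$
and $N\geq N_*$. Although (\ref{eq:curvature}) is quadratic, it is
linear in each $B_a$, and this allows one to solve it over the real
numbers.

\begin{proposition}\label{prop:curvature}
  Assume that regular $(n-1)$-tuples exist. For generic
  $(F_{ab})_{a<b\leq n}$ with entries in $\g_r$ there are
  $B_1,\ldots,B_n$ such that $\{B_a,B_b\}=F_{ab}$ and
  $(B_1,\ldots,B_{n-1})$ is regular.
\end{proposition}

\begin{proof}
  Let $Q_j(B_1,\ldots,B_j)=(\{B_a,B_b\})_{a<b\leq j}$. The image of
  $Q_1$ is trivially dense. Suppose that $2\leq j\leq n$ and that
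  $Q_{j-1}$ has dense image. As the regular $(j-1)$-tuples are dense,
  so is their image under $Q_{j-1}$. For each of them one can choose
  $B_j$ so as to give $\{B_a,B_j\}$, $a<j$, arbitrary values. Hence
  the $j$-tuples whose first $j-1$ entries form a regular tuple have
  dense image under $Q_j$. For $j=n$ this image is a dense
  semialgebraic set.
\end{proof}

\section{Construction of analytic frames}\label{sec:analytic}

\noindent A solution of the curvature equation at the origin can be
extended to a frame by adding one variable at a time.

\begin{proposition}\label{prop:CK}
  Let $A$ be an analytic connection with $F_{ab}(0)=\{B^0_a,B^0_b\}$,
  where $B^0_a\in\K^{m\times r}$ and $(B^0_1,\ldots,B^0_{n-1})$ is
  regular. Then $A$ is locally induced in $\K^N$ by an analytic frame.
\end{proposition}

\begin{proof}
  Fix $v(0)\in\St$ and identify $H_{v(0)}$ with $\K^{m\times r}$.
  Suppose that $v$ has been constructed near $0$ in $\reals^{j-1}$,
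  with $v^*\d_av=A_a$ and $B_a(0)=B^0_a$ for $a<j$. For $v$ near
  $v(0)$ and $B_a\in H_v$ near $B_a^0$ the map
  \begin{align*}
    \Lambda:H_v\to\g_r^{j-1},\qquad \Lambda u=(\{B_a,u\})_{a<j}
  \end{align*}
  is onto, with the analytic right inverse
  $R=\Lambda^*(\Lambda\Lambda^*)^{-1}$. Put $u_0=(1-vv^*)B_j^0$ and
  consider, on $\reals^j$, the equation
  \begin{align*}
    \d_jv=vA_j+u_0+R\big((F_{aj})_{a<j}-\Lambda u_0\big),
  \end{align*}
  in which $B_a$ stands for $(1-vv^*)\d_av$. The right hand side is
  tangent to $\St$ and analytic in $x$, $v$ and
  $\d_1v,\ldots,\d_{j-1}v$. The Cauchy-Kovalevskaya theorem, applied in
  a chart of $\St$, gives an analytic solution extending the given
  frame, and $B_j(0)=B_j^0$.

  The connection $A'=v^*dv$ satisfies $A'_j=A_j$ and, by
  (\ref{eq:curvature}), $F'_{aj}=F_{aj}$ for $a<j$. Thus
  $\theta_a=A'_a-A_a$ solves $\d_j\theta_a=[\theta_a,A_j]$ and
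  vanishes for $x^j=0$, which implies that $\theta_a=0$. After $n$
  steps one obtains the required frame.
\end{proof}

\noindent Propositions \ref{prop:count}, \ref{prop:maxrank},
\ref{prop:curvature} and \ref{prop:CK} together settle the analytic
problem.

\begin{theorem}\label{thm:analytic}
  Let $n\geq 3$. The least $N$ for which a generic analytic connection
  is locally induced in $\K^N$ is $\lceil N_*\rceil$.
\end{theorem}

\noindent For smooth connections the same construction provides
infinitesimal solutions, and the problem is thereby reduced to a
linear one.

\begin{proposition}\label{prop:reduction}
  Assume that regular $(n-1)$-tuples exist and that $\D$ is
  infinitesimally invertible over a translation invariant, dense,
  open and semialgebraic set $\U$ of jets. Then a generic smooth
  connection is locally induced in $\K^N$.
\end{proposition}

\begin{proof}
  Let $k$ be as in Theorem \ref{thm:gromov}. Propositions
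  \ref{prop:curvature} and \ref{prop:CK}, applied to polynomial
  connections, show that $\pi_k$ has dense image. The $(k+1)$-jets
  lying over $\U$ are dense, so their image under $\pi_k$ is dense as
  well, and it is semialgebraic. A generic connection thus admits an
  infinitesimal solution of order $k$ at $0$, and Theorem
  \ref{thm:gromov}(1) applies.
\end{proof}

\section{The linearized equations}\label{sec:linearized}

\noindent A right inverse of $\L_v$ is the same as a left inverse of
its formal adjoint, which by (\ref{eq:linearization}) and
(\ref{eq:adjoint}) is
\begin{align*}
  \L_v^*T=\Big(-\sum_a\nabla_aT_a,\;-2\sum_aB_aT_a\Big),
  \qquad T=(T_1,\ldots,T_n)\in\g_r^n.
\end{align*}
This operator becomes much simpler in an affine chart of the
Grassmannian. From (\ref{eq:split}) one gets
\begin{align}\label{eq:divergence}
  \sum_a\d_a(vT_av^*)=\sum_a\Big(v(\nabla_aT_a)v^*+B_aT_av^*-v(B_aT_a)^*\Big).
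\end{align}
Where the upper $r\times r$ block $h$ of $v$ is invertible, write
\begin{align*}
  v=\begin{pmatrix}1\\ Z\end{pmatrix}h,\qquad
  Z\in\K^{m\times r},\qquad S_a=hT_ah^*\in\g_r.
\end{align*}
The two left blocks of the left hand side of (\ref{eq:divergence}) are
$\sum_a\d_aS_a$ and $\sum_a\d_a(ZS_a)$. Consequently
\begin{align}\label{eq:EZ}
  E_Z(S)=\Big(\sum_a\d_aS_a,\;\sum_a(\d_aZ)S_a\Big)
\end{align}
is obtained from $\L_v^*T$ by a linear map depending only on the value
of $v$, and it suffices to find a left inverse of $E_Z$.

The point of (\ref{eq:EZ}) is that the rows of $Z$ enter separately.
If $E_Z(S)=0$, then the first $m-1$ rows leave little freedom in $S$,
whereas the last row has to solve a linear differential equation with
coefficients $S$. For generic $Z$ this forces the symbol
$S(\xi)=\sum_a\xi_aS_a$ to have small rank. We begin by ruling out
solutions of small rank, using the classical structure of singular
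pencils.

\begin{lemma}\label{lem:pencil}
  Let $1\leq c\leq\rho$. The pairs $(S_1,S_2)\in\g_\rho^2$ such that
  $\dim\ker(S_1+tS_2)\geq c$ for all $t\in\reals$ form a set of
  codimension at least $d\rho(c+\eps)/2$.
\end{lemma}

\begin{proof}
  As the bound increases with $c$, we may assume that
  $W_t=\ker(S_1+tS_2)$ has dimension exactly $c$ for all but finitely
  many $t$. Only such $t$ will be considered, and $W$ denotes the sum
  of the spaces $W_t$.

  If $x\in W_t$, $y\in W_{t'}$ and $t\neq t'$, then
  $x^*(S_1+tS_2)y=x^*(S_1+t'S_2)y=0$, so that $x^*S_1y=x^*S_2y=0$. By
  continuity this remains true for $t=t'$. Moreover,
  $S_1W\subset S_2W$. It follows that $W'=(S_2W)^\perp$ contains $W$
  and that
  \begin{align}\label{eq:flag}
    x^*S_1y=x^*S_2y=0\qquad\text{for }x\in W',\ y\in W.
  \end{align}
  Choose finitely many $W_t$ spanning $W$, and a further value $t_0$.
  On $W_t$ one has $S_1+t_0S_2=(t_0-t)S_2$. Hence
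  $S_2W=(S_1+t_0S_2)W$, and this space has dimension $j=w-c$, where
  $w=\dim W$.

  Put $b=\rho-w-j\geq 0$. The flags $W\subset W'$ with these dimensions
  depend on $d(wb+wj+bj)$ parameters, and (\ref{eq:flag}) imposes
  $2(\gamma_w+dwb)$ conditions on the pair. The codimension is
  therefore at least
  \begin{align*}
    2(\gamma_w+dwb)-d(wb+wj+bj)=d\big(c(w+b)+\eps w\big)\geq d(c+\eps)(w+b).
  \end{align*}
  Finally, $w+b\geq\rho/2$ because $j\leq w$.
\end{proof}

\begin{proposition}\label{prop:smallrank}
  Let $n\geq 4$ and $2m=(n-1)(r+\eps)+1$. For a generic $n$-tuple $B$
  there is no $S\neq 0$ in the kernel of $\Phi_B$ such that
  $\rank S(\xi)\leq r/2$ for all $\xi\in\reals^n$.
\end{proposition}

\begin{proof}
  Let $C$ be the set of tuples $S$ satisfying the rank condition and
  having support of dimension $\rho\geq 1$, and put
  $c=\lceil\rho-r/2\rceil$. By Lemma \ref{lem:incidence} it is enough
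  to show that $\dim C\leq dm\rho$. The bound (\ref{eq:support}), with
  $k=n$, exceeds $dm\rho$ by
  \begin{align*}
    \frac{d\rho}{2}\Big(r+\eps-1-(n-2)(r-\rho)\Big)
    \leq\frac{d\rho}{2}\big(2\rho-r+\eps-1\big)\leq d\rho(c+\eps),
  \end{align*}
  where we used $n\geq 4$ and $\eps\geq-1$. If $c\leq 0$ we are done.
  If $c\geq 1$, the restrictions of $(S_1,S_2)$ and of $(S_3,S_4)$ to
  the support both satisfy the hypothesis of Lemma \ref{lem:pencil}.
  These are conditions on separate variables, and together they lower
  (\ref{eq:support}) by at least $d\rho(c+\eps)$.
\end{proof}

\noindent Let us regard the real components of $Z$ and all their
partial derivatives as independent variables, and denote by $K$ the
field of real rational functions of these variables. It is equipped
with the commuting derivations $\d_1,\ldots,\d_n$.

\begin{proposition}\label{prop:leftinverse}
  If $n\geq 3$ and $N>N_*$, then $E_Z$ has a left inverse which is a
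  differential operator with coefficients in $K$.
\end{proposition}

\begin{proof}
  Let $\M$ be the left module over the ring of differential operators
  $K[\d_1,\ldots,\d_n]$ generated by the real components of $S$,
  subject to the relations $E_Z(S)=0$. The assertion is that $\M=0$,
  so assume the contrary. The operators $\d_a$ extend to commuting
  derivations of the fraction field $L$ of the symmetric algebra of
  the $K$-vector space $\M$, and the generators provide a solution
  $S\neq 0$ of $E_Z(S)=0$ with components in $L$.

  Let $z$ be the last row of $Z$, let $Z'$ consist of the other rows,
  and let $K'\subset K$ be generated by $Z'$ and its derivatives. By
  Proposition \ref{prop:maxrank}, with $k=n-1$ and $m-1$ rows, the
  kernel of
  \begin{align*}
    (S_1,\ldots,S_{n-1})\mapsto\sum_{a<n}(\d_aZ')S_a
  \end{align*}
  has dimension $\kappa=\max\big(0,(n-1)\gamma_r-dr(m-1)\big)$ over
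  $K'$. From (\ref{eq:threshold}) one sees that $\kappa=dr/2$ if
  $2m=(n-1)(r+\eps)+1$, and that $\kappa=0$ otherwise.

  The equation $\sum_a(\d_aZ')S_a=0$ expresses all components of $S$
  as $K'$-linear combinations of those of $S_n$ and of $\kappa$
  further components $\phi_1,\ldots,\phi_\kappa$. Since
  $\d_nS_n=-\sum_{a<n}\d_aS_a$, induction on the number of
  $x^n$-derivatives shows that the derivatives of $S$ of order at most
  $k$ are $K'$-linear combinations of the $\d^\alpha\phi_i$ with
  $|\alpha|\leq k$ and the components of $\d^\alpha S_n$ with
  $|\alpha|\leq k$ and $\alpha_n=0$. The field $K_k$ that they
  generate over $K'$ thus satisfies
  \begin{align}\label{eq:trdeg}
    \operatorname{trdeg}(K_k/K')\leq\kappa\binom{k+n}{n}+O(k^{n-1}).
  \end{align}

  Next we consider $\sum_a(\d_az)S_a=0$ as a system of $dr$ scalar
  equations for the $dr$ real components of $z$. Let $\sigma$ be the
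  rank of its symbol $z\mapsto zS(\xi)$ over $L(\xi_1,\ldots,\xi_n)$;
  as $S\neq 0$ we have $\sigma\geq 1$. Choose $\sigma$ equations with
  independent symbols. Their derivatives of order less than $k$ are
  linear equations over $K_k$ for the $k$-jet of $z$. They are
  independent, since the part of highest order of a linear relation
  between them would be a relation between the symbols. On the other
  hand, the $dr\binom{k+n}{n}$ components of this jet are
  algebraically independent over $K'$. Hence
  \begin{align*}
    dr\binom{k+n}{n}\leq\operatorname{trdeg}(K_k/K')
    +dr\binom{k+n}{n}-\sigma\binom{k-1+n}{n},
  \end{align*}
  and letting $k\to\infty$ in (\ref{eq:trdeg}) gives
  $1\leq\sigma\leq\kappa$.

  It follows that $2m=(n-1)(r+\eps)+1$ and $\sigma\leq dr/2$. In
  particular $n$ is even, so $n\geq 4$. By Proposition
  \ref{prop:smallrank} there is a non-zero real polynomial $P$ with the
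  following property: if $S\neq 0$, $\Phi_B(S)=0$ and the real linear
  map $z\mapsto zS(\xi)$ has rank at most $dr/2$ for all $\xi$, then
  $P(B)=0$. By the Tarski-Seidenberg principle this remains true over
  every real closed field containing $\reals$. The field $L$ is purely
  transcendental over $\reals$, so it can be ordered and has a real
  closure. We conclude that $P(\d_1Z,\ldots,\d_nZ)=0$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:smooth}
  Let $n\geq 3$ and $N>N_*$. Then $\D$ is infinitesimally invertible
  over a dense open set of jets, and a generic smooth connection is
  locally induced in $\K^N$.
\end{theorem}

\begin{proof}
  Let $P$ be a common denominator of the coefficients of the left
  inverse in Proposition \ref{prop:leftinverse}, and let $\U$ be the
  set of jets of frames, of sufficiently high order, for which $h$ is
  invertible and $P\neq 0$. This set is open, semialgebraic and
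  translation invariant. It is dense, since $h$ is invertible on a
  dense subset of $\St$ and $v\mapsto Z$ is a submersion there. Over
  $\U$ we obtain a left inverse of $\L_v^*$, whose formal adjoint is a
  right inverse of $\L_v$. The second statement follows from
  Propositions \ref{prop:maxrank} and \ref{prop:reduction}.
\end{proof}

\begin{remark}
  In view of Proposition \ref{prop:count}, the least $N$ for generic
  smooth connections is exactly $\lceil N_*\rceil$ whenever $N_*$ is
  not an integer. This is the case in even dimensions $n$, for unitary
  connections of odd rank and orthogonal connections of even rank. In
  all other cases it is $N_*$ or $N_*+1$.
\end{remark}

\section{Global frames}\label{sec:global}

\noindent Let $E\to M$ be a $\K$-vector bundle of rank $r$ over an
$n$-dimensional manifold, with a metric and a smooth metric
connection. A global frame is an isometric bundle map
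$v:E\to M\times\K^N$, and in local orthonormal trivializations of $E$
the equation to be solved is (\ref{eq:main}). In order to use Theorem
\ref{thm:gromov}(2) we pull everything back to $M\times\reals$, and
call a jet of a frame \emph{regular} if the whole tuple
$(B_1,\ldots,B_{n+1})$ is regular. This does not depend on the
coordinates or the trivialization. Over the regular jets, $\L_v$ has a
right inverse of order zero, with $\lambda=0$.

Since the curvature is now arbitrary, we need regular tuples with
$\{B_a,B_b\}=0$, and we need enough of them to overcome the topology
of $M$ and $E$. A \emph{configuration} of length $q$ is a sequence of
pairs $(\xi_j,e_j)\in\reals^{n+1}\times\K^r$, $j=1,\ldots,q$. We
associate with it the matrices $B_a\in\K^{q\times r}$ whose $j$'th row
is $\xi_{ja}e_j^*$. Then
\begin{align*}
  B_a^*B_b=\sum_{j=1}^q\xi_{ja}\xi_{jb}\,e_je_j^*
\end{align*}
is symmetric in $a$ and $b$, so that $\{B_a,B_b\}=0$. The
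configuration gives a regular tuple precisely when
\begin{align}\label{eq:configuration}
  e_j^*S(\xi_j)=0\qquad(j=1,\ldots,q)
\end{align}
implies $S=0$.

\begin{lemma}\label{lem:configuration}
  Let $q_0=(r+1)\lceil(n+1)/2\rceil$ and $q=q_0+n$. The configurations
  of length $q$ that are not regular form an algebraic set of
  codimension greater than $n$.
\end{lemma}

\begin{proof}
  We first exhibit a regular configuration of length $q_0$. Choose
  $\lceil(n+1)/2\rceil$ pairs $(\eta,\zeta)$ of vectors which together
  span $\reals^{n+1}$, and let $f_1,\ldots,f_r$ be the standard basis
  of $\K^r$. For each pair take the $r+1$ elements
  \begin{align*}
    (\eta+k\zeta,f_k)\quad(k=1,\ldots,r),\qquad(\zeta,f_1+\cdots+f_r).
  \end{align*}
  With $X=S(\eta)$ and $Y=S(\zeta)$, equation (\ref{eq:configuration})
  gives $X_{kl}+kY_{kl}=0$ for all $k,l$, and then
  $X_{kl}+lY_{kl}=0$ because $X$ and $Y$ are skew-hermitian. Thus both
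  matrices are diagonal. The last element now gives $Y=0$, and hence
  $X=0$. It follows that $S=0$.

  Consequently, the non-regular configurations of length $q_0$ have
  empty interior. Suppose that those of length $q$ contain a
  submanifold of codimension at most $n$. Its tangent space at a point
  has a complement spanned by at most $n$ coordinate vectors, and
  these involve at most $n$ of the $q$ pairs. The projection onto
  $q_0$ of the remaining pairs is then a submersion of the submanifold
  at that point. This is a contradiction, since every part of a
  non-regular configuration is non-regular.
\end{proof}

\noindent For a frame $v$ put $\theta=v^*dv-A$, so that
$d\theta=dv^*\wedge dv-dA$. In coordinates centred at a given point,
we call the $k$-jet of $v$ \emph{admissible} if both $\theta$ and
$d\theta$ are $O(|x|^k)$; these conditions only involve the $k$-jet.
For $k=1$ they state that $v^*\d_av=A_a$ and $\{B_a,B_b\}=F_{ab}$ at
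the point.

\begin{lemma}\label{lem:jets}
  For $k\geq 1$, the regular admissible $(k+1)$-jets form an affine
  bundle over the regular admissible $k$-jets.
\end{lemma}

\begin{proof}
  Let $v$ represent a regular admissible $k$-jet. The $(k+1)$-jets
  above it are those of $v+v(0)\lambda+u$, where $\lambda$ and $u$ are
  homogeneous polynomials of degree $k+1$ with values in $\g_r$ and
  $H_{v(0)}$. We have to cancel the terms of degree $k$ in $\theta$
  and in $d\theta$.

  The term in $\theta$ is closed, because $d\theta=O(|x|^k)$, and it
  changes by $d\lambda$. Hence there is exactly one $\lambda$ that
  cancels it. With this $\lambda$ fixed, the term in $d\theta$ equals
  $d\alpha$ for a homogeneous one-form $\alpha=\sum_a\alpha_adx^a$ of
  degree $k+1$, and $u$ changes it by
  \begin{align*}
    d\Big(\sum_a\{u,B_a(0)\}\,dx^a\Big).
  \end{align*}
  By regularity one can solve $\{u,B_a(0)\}=-\alpha_a$ for any
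  $\alpha$. The condition on $u$ is thus given by a surjective linear
  map onto the closed two-forms of degree $k$, and its solutions form
  an affine space of constant dimension.
\end{proof}

\begin{theorem}\label{thm:global}
  Every smooth metric connection on a $\K$-vector bundle of rank $r$
  over an $n$-dimensional manifold is induced by a smooth map into
  $\Gr_r(\K^N)$, provided that
  \begin{align*}
    N\geq r+(r+1)\Big\lceil\frac{n+1}{2}\Big\rceil+2n.
  \end{align*}
  The least $N$ with this property is $rn/2+O(r+n)$.
\end{theorem}

\begin{proof}
  We may take $N=r+n+q$, with $q$ as in Lemma \ref{lem:configuration}.
  A bundle map $E\to M\times\K^{r+n}$ in general position is injective
  on every fibre, and polar decomposition makes it isometric. Regard
  it as a frame $v$ in $\K^N$, so that the last $q$ coordinates are
  orthogonal to its image.

  Let $V$ be the restriction of $T^*(M\times\reals)$ to
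  $M\times\{0\}$. Regularity of a configuration is invariant under the
  structure groups of $V$ and $E$. By Lemma \ref{lem:configuration}
  and transversality, there are sections $\xi_j$ of $V$ and $e_j$ of
  $E$ forming a regular configuration at every point of $M$. They
  define a regular section $B^0$ of
  $V\otimes\operatorname{Hom}(E,\K^q)$ with $Q(B^0)=0$, where
  $Q(B)_{ab}=\{B_a,B_b\}$.

  The fibrewise quadratic map $Q$ is a submersion at regular tuples:
  given a two-form $\phi$, choose $\dot B_a$ with
  $\{\dot B_a,B_b\}=\phi_{ab}/2$ for all $b$. By the implicit function
  theorem, $Q$ has a smooth right inverse on a neighbourhood of the
  zero section, taking zero to $B^0$ and having regular values. Choose
  a smooth function $t>0$ on $M$ so small that $t^2F$ lies in this
  neighbourhood. We obtain a regular section $B'$ with $Q(B')=t^2F$,
  and $B=B'/t$ is regular with $Q(B)=F$.

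  The prescription $\d_av=vA_a+B_a$ now defines a field of regular
  admissible $1$-jets along $M\times\{0\}$, which we extend to
  $M\times\reals$ by translation. By Lemma \ref{lem:jets} it lifts to
  a field of infinitesimal solutions of any order. Diffeomorphisms
  commuting with the projection to $M$ preserve the pulled back
  connection, and hence the regular solutions. Theorem
  \ref{thm:gromov}(2) therefore gives a solution near $M\times\{0\}$,
  and its restriction to $M$ is the required frame.

  The last statement follows by comparing with the lower bound $N_*$
  of Proposition \ref{prop:count}.
\end{proof}

\section{Connections on surfaces}\label{sec:surfaces}

\noindent Proposition \ref{prop:maxrank} was used with $k=n-1$, and it
requires $k\geq 2$. This restriction reflects an actual obstruction.
For unitary connections on a surface one has $N_*=3r/2$, but the sign
of the curvature may force a larger dimension.

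\begin{proposition}
  Let $n=2$ and $\K=\complex$. A generic smooth connection is locally
  induced in $\complex^{2r}$. If the hermitian matrix $iF_{12}(0)$ is
  definite, then the connection is not locally induced in
  $\complex^N$ for any $N<2r$.
\end{proposition}

\begin{proof}
  For $m=r$ a generic pair $(B_1,B_2)$ is regular, by Proposition
  \ref{prop:maxrank}. Thus regular $1$-tuples exist, and $\L_v$ has a
  right inverse of order zero over a dense open semialgebraic set of
  $1$-jets. The first statement follows from Proposition
  \ref{prop:reduction}.

  If $m<r$, there is an $x\neq 0$ with $B_1(0)x=0$, and
  (\ref{eq:curvature}) gives $x^*F_{12}(0)x=0$.
\end{proof}

\noindent Since definiteness is an open condition, $2r$ is the least
dimension that serves generic unitary connections on a surface.

\begin{thebibliography}{DVG79}

\bibitem[BCR98]{bcr:real}
J.~Bochnak, M.~Coste and M.-F. Roy.
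\newblock {\em Real algebraic geometry}.
\newblock Springer, Berlin, 1998.

\bibitem[Car27]{c:plonger}
\'E.~Cartan.
\newblock Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien.
\newblock {\em Ann. Soc. Polon. Math.}, 6:1--7, 1927.

\bibitem[D'A93]{d:connections}
G.~D'Ambra.
\newblock Constructions of connection inducing maps between principal bundles. I.
\newblock {\em Trans. Amer. Math. Soc.}, 338:783--797, 1993.

\bibitem[DL19]{dl:invertibility}
R.~De~Leo.
\newblock Proof of a Gromov conjecture on the infinitesimal invertibility of the metric-inducing operators.
\newblock {\em Asian J. Math.}, 23:919--932, 2019.

\bibitem[DVG79]{dg:projector}
M.~Dubois-Violette and Y.~Georgelin.
\newblock Gauge theory in terms of projector valued fields.
\newblock {\em Phys. Lett. B}, 82:251--254, 1979.

\bibitem[Gro86]{g:pdr}
M.~Gromov.
\newblock {\em Partial differential relations}.
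\newblock Springer, Berlin, 1986.

\bibitem[Jan26]{j:plonger}
M.~Janet.
\newblock Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien.
\newblock {\em Ann. Soc. Polon. Math.}, 5:38--43, 1926.

\bibitem[NR61]{nr:universal}
M.~S. Narasimhan and S.~Ramanan.
\newblock Existence of universal connections.
\newblock {\em Amer. J. Math.}, 83:563--572, 1961.

\bibitem[Nas56]{n:imbedding}
J.~Nash.
\newblock The imbedding problem for Riemannian manifolds.
\newblock {\em Ann. of Math. (2)}, 63:20--63, 1956.

\bibitem[Sch80]{s:universal}
R.~Schlafly.
\newblock Universal connections.
\newblock {\em Invent. Math.}, 59:59--65, 1980.

\bibitem[Sch82]{s:local}
R.~Schlafly.
\newblock Universal connections: the local problem.
\newblock {\em Pacific J. Math.}, 98:157--171, 1982.

\end{thebibliography}

\end{document}
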